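\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathcal{B}}
\newcommand\bw{\mathbf{w}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}
\newcommand\minus{\smallsetminus}
\newcommand\ol[1]{\overline{#1}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Semialgebraic regularity of fibers]
{Semialgebraic regularity of fibers of maps to totally nonnegative spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

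\begin{abstract}
Davis, Hersh and Miller stratified the fibers of the Chevalley exponentiation maps into cells, and conjectured that these fibers are contractible regular CW complexes. We prove a stronger statement, valid in every symmetrizable Kac--Moody group and for every multiplication map on a product of closed totally nonnegative unipotent Bruhat cells. Over each Bruhat cell, such a map is a semialgebraically trivial bundle. Its fiber is a collapsible regular CW complex whose closed cells are semialgebraically homeomorphic to balls.

We also show that the totally nonnegative twisted product of any number of flag varieties is regular in this semialgebraic sense. Topological regularity was known for at most two factors and for braid varieties, through the Poincar\'e Conjecture. The proofs here do not use that conjecture. They also yield a semialgebraic form of the Fomin--Shapiro Conjecture.
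\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split real reductive group, or more generally a split real symmetrizable Kac--Moody group, with Weyl group $W$ and positive unipotent subgroup $U$. The exponentiated Chevalley generators $x_i(t)$ with $t\ge 0$ generate Lusztig's monoid $U_{\ge0}$, which is a disjoint union of Bruhat cells $U(w)$ for $w\in W$ \cite{Lu1,Lu2}. Each word $Q=(i_1,\dots,i_d)$, reduced or not, gives a map
$$
f_Q:\R^d_{\ge0}\to U_{\ge0},\qquad
(t_1,\dots,t_d)\mapsto x_{i_1}(t_1)\cdots x_{i_d}(t_d).
$$
Its image is the closed cell $\ol{U(\delta(Q))}$, where $\delta$ denotes the Demazure product. The topology of these images was determined by Hersh \cite{He} in her proof of the Fomin--Shapiro Conjecture \cite{FS}.

The fibers of $f_Q$ are the spaces of all nonnegative factorizations of a given element along $Q$. Davis, Hersh and Miller \cite[Theorems A and B]{DHM} proved, for finite $W$, that the faces of the orthant cut the fiber over $p\in U(w)$ into cells. They identified the closure poset with that of a contractible regular CW complex $\nabla(Q,w)$, the interior dual block complex of a subword complex. Their results leave open how the cells are attached. They conjectured that nonempty fibers are contractible, and that the cells form a regular CW complex \cite[Conjectures C and D]{DHM}.

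\begin{example}
For $SL_3(\R)$,
$$
f_{(1,2,1,2)}(t_1,t_2,t_3,t_4)=
\begin{pmatrix}
1&t_1+t_3&t_1t_2+t_1t_4+t_3t_4\\ 0&1&t_2+t_4\\ 0&0&1
\end{pmatrix}.
$$
The fiber over a point of $U(s_1s_2s_1)$ is a single closed edge. The fiber over a point of $U(s_1s_2)$ is a path with two edges.
\end{example}

\subsection{Main results}

Our first theorem proves both conjectures. It also describes all the fibers over a Bruhat cell at once, and does so up to semialgebraic homeomorphism. For a subword $R$ of $Q$, let $\R^R_{>0}$ be the open face of $\R^d_{\ge0}$ on which the positive coordinates are those in the positions of $R$.

\begin{ThmA}
Let $Q$ be a word of size $d$ and let $w\le\delta(Q)$. There is a semialgebraic homeomorphism
$$
U(w)\times\nabla(Q,w)\longrightarrow f_Q^{-1}(U(w))
$$
whose composite with $f_Q$ is the first projection. It carries the product of $U(w)$ with the open cell indexed by a subword $R$ onto $\R^R_{>0}$.

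For each $p\in U(w)$, the nonempty sets $f_Q^{-1}(p)\cap\R^R_{>0}$ make $f_Q^{-1}(p)$ a regular CW complex. This complex is collapsible, hence contractible. If $w=\delta(Q)$, it is semialgebraically homeomorphic to a closed ball of dimension $d-\ell(w)$.
\end{ThmA}

The map $f_Q$ multiplies elements of the one-dimensional closed cells $\ol{U(s_{i_j})}$. The same conclusions hold when these are replaced by arbitrary closed cells. For $\bw=(w_1,\dots,w_k)\in W^k$, put $|\bw|=\sum_j\ell(w_j)$ and $U(\bw)=U(w_1)\times\dots\times U(w_k)$, and consider
$$
\mu_\bw:\ol{U(w_1)}\times\dots\times\ol{U(w_k)}\to U_{\ge0},\qquad
(p_1,\dots,p_k)\mapsto p_1\cdots p_k .
$$
Give $W^k$ the componentwise Bruhat order, and set
$$
P(\bw,w)=\{\bx\in W^k\mid \bx\le\bw,\ \delta(\bx)=w\}.
$$
Let $\nabla(\bw,w)$ be the order complex of this poset, and let $\nabla_\bx$ be the union of its open simplices with largest vertex $\bx$. When every $w_j$ is a simple reflection, this recovers $\nabla(Q,w)$ and its open cells.

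\begin{ThmB}
Let $\bw\in W^k$ and $w\le\delta(\bw)$. There is a semialgebraic homeomorphism
$$
U(w)\times\nabla(\bw,w)\longrightarrow\mu_\bw^{-1}(U(w))
$$
whose composite with $\mu_\bw$ is the first projection, and which carries $U(w)\times\nabla_\bx$ onto $U(\bx)$.

For each $p\in U(w)$, the fiber $\mu_\bw^{-1}(p)$ is a collapsible regular CW complex with face poset $P(\bw,w)$ and cells $\mu_\bw^{-1}(p)\cap U(\bx)$. The closed cell indexed by $\bx$ is semialgebraically homeomorphic to a ball of dimension $|\bx|-\ell(w)$. If $w=\delta(\bw)$, the whole fiber is such a ball.
\end{ThmB}

Both theorems are proven in Section~\ref{s:conclusion}. Collapsibility comes from Proposition~\ref{p:collapse}.

\subsection{Twisted products and other topological results}

We study a factorization through the sequence of flags given by its partial products. Let $\B=G/B^-$ be the flag variety and let
$$
\iota:G^k\to\B^k,\qquad
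\iota(g_1,\dots,g_k)=(g_1B^-,\,g_1g_2B^-,\,\dots,\,g_1\cdots g_kB^-).
$$
The closure of $\iota(U_{\ge0}^k)$ is the \emph{totally nonnegative twisted product} of $k$ flag varieties. Bao and He \cite{BH2} decomposed it into cells $Z^+_{v,\bw}$, indexed by the pairs with $v\le\delta(\bw)$. For $k=1$ these are the totally positive Richardson cells. We show that each fiber of $\mu_\bw$ is isomorphic to a subcomplex of this space, and we prove the following.

\begin{ThmC}
For every $k\ge1$, every $\bw\in W^k$ and every $v\le\delta(\bw)$, there is a semialgebraic homeomorphism from a closed ball onto $\ol{Z^+_{v,\bw}}$ taking the open ball onto $Z^+_{v,\bw}$. Thus each closed cell of the totally nonnegative twisted product is a regular CW complex.
\end{ThmC}

Theorem C is proven in Section~\ref{s:regularity}. The same method shows in Theorem~\ref{t:FS} that the links considered by Fomin and Shapiro are semialgebraically homeomorphic to balls.

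By a theorem of Shiota and Yokoi \cite{SY}, a compact semialgebraic set is semialgebraically homeomorphic to a ball exactly when its semialgebraic triangulations are piecewise linear (PL) balls. This is strictly stronger than being homeomorphic to a ball, as the cone over the double suspension of the Poincar\'e homology sphere shows \cite{Ca}.

\subsection{Two illustrative examples}

\begin{example}
Let $G=SL_2(\R)$, so that $\B=\R\cup\{\infty\}$. Take $Q=(1,\dots,1)$ and $p=x_1(c)$ with $c>0$. The flags attached to a point of the fiber are the partial sums $0\le\sigma_1\le\dots\le\sigma_d=c$. The lower unipotent transformation $\sigma\mapsto c\sigma/(c-\sigma)$ moves the last flag to $\infty$. It identifies the fiber with the simplex $\{0\le z_1\le\dots\le z_{d-1}\le\infty\}$, which does not depend on $p$. Proposition~\ref{p:product} carries out this normalization in general.
\end{example}

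\begin{example}
Let $W$ be finite with longest element $w_0$, and take $\bw=(w_0,w_0)$ and $w=w_0$. We have $\delta(x,y)=w_0$ if and only if $w_0y^{-1}\le x$. So $P(\bw,w)$ is the poset of nonempty Bruhat intervals under inclusion, which is the face poset of the totally nonnegative flag variety. By Theorems B and C, that space is homeomorphic, cell by cell, to the space of factorizations $p=p_1p_2$ in $U_{\ge0}$ of any $p\in U(w_0)$. The fibers in Theorem B therefore include the totally nonnegative flag varieties as well as the duals of subword complexes.
\end{example}

\subsection{Regularity theorems and related prior work}

After Hersh's work, Galashin, Karp and Lam \cite{GKL} proved regularity for totally nonnegative partial flag varieties. Bao and He \cite{BH1} extended both results to Kac--Moody groups. The proofs in \cite{GKL,BH1} show that each closed cell is a topological manifold, use a shelling to see that its boundary is a sphere, and finish with the generalized Poincar\'e Conjecture. He and Xie \cite{HX} recently treated the wonderful compactification in the same way. This method does not produce PL balls, and the PL Poincar\'e Conjecture is open in dimension four.

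The closest earlier work is \cite{BH2}. There Bao and He prove that every $\ol{Z^+_{v,\bw}}$ is a topological manifold with boundary. They prove topological regularity when $k=2$, and for braid varieties, where each $w_j$ is a simple reflection and $v=\delta(\bw)$. These closed braid varieties are Escobar's brick varieties \cite{Es}. Once Proposition~\ref{p:product} identifies the fibers of $f_Q$ over $U(\delta(Q))$ with totally nonnegative braid varieties, the topological statement of \cite[Conjecture D]{DHM} can also be deduced from \cite[Theorem 2]{BH2}. To our knowledge that connection has not been recorded, and the statement is still described as a conjecture in \cite{GL}. Theorems A--C go further in three ways: they treat all tuples $\bw$, they trivialize the families of fibers, and they are semialgebraic. As far as we know, the last point is new even for the flag variety of $SL_n$.

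Several ideas are borrowed. The cells, their closure relations and the product structure on a single flag variety come from \cite{BH1,BH2}, where they are established without the Poincar\'e Conjecture. Induction on links under a contracting flow goes back to \cite{FS,GKL}. Our replacement for shellability and the Poincar\'e Conjecture is the uniqueness of the PL compactification of a semialgebraic manifold, which comes from work of Shiota and Yokoi \cite{SY} and Shiota \cite{Sh}.

\subsection{Layout of the paper}

Section~\ref{s:background} fixes notation and states the results on total positivity that we quote. Section~\ref{s:comb} shows that the posets $P(\bw,w)$ are collapsible. Section~\ref{s:CW} develops the topology and proves Theorems A, B and C. Section~\ref{s:FS} treats the Fomin--Shapiro links.

\section{Background}\label{s:background}

\subsection{Semialgebraic cell decompositions and their face posets}

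We use the standard properties of semialgebraic subsets of Euclidean and real projective spaces \cite{BCR}. A map is semialgebraic if its graph is. Images, preimages, closures, composites and inverses of semialgebraic objects are semialgebraic. Throughout, $X\cong Y$ means that $X$ and $Y$ are \emph{semialgebraically} homeomorphic, and $D^n$ is the closed unit ball in $\R^n$.

\begin{defn}
Let $P$ be a finite poset. A partition $X=\bigsqcup_{\alpha\in P}X_\alpha$ of a compact semialgebraic set is a \emph{semialgebraic regular CW complex with face poset $P$} if, for each $\alpha$, we have $\ol{X_\alpha}=\bigcup_{\beta\le\alpha}X_\beta$ and $(\ol{X_\alpha},X_\alpha)\cong(D^n,\interior D^n)$ for some $n\ge0$.
\end{defn}

Write $|P|$ for the geometric realization of the order complex of $P$. The next lemma is the semialgebraic version of a standard fact \cite{Bj}.

\begin{lemma}\label{l:order}
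For such a complex there is a semialgebraic homeomorphism $|P|\to X$ taking the union of the open simplices with largest vertex $\alpha$ onto $X_\alpha$, for every $\alpha$.
\end{lemma}

\begin{proof}
Build the map along a linear extension of $P$. On reaching $\alpha$, it already identifies $|P_{<\alpha}|$ with the boundary sphere of $\ol{X_\alpha}$. The complex $|P_{\le\alpha}|$ is the cone on the former, and $\ol{X_\alpha}\cong D^n$ is the cone on the latter. Extend radially. This extension is semialgebraic.
\end{proof}

An \emph{elementary collapse} of a finite poset deletes two elements $\alpha<\beta$ such that $\beta$ is the only element strictly above $\alpha$. A poset is \emph{collapsible} if elementary collapses reduce it to one element. For the face poset of a regular CW complex, this is the usual removal of a cell together with a free face, which preserves homotopy type. So a regular CW complex with collapsible face poset is collapsible and contractible.

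\subsection{Demazure products and subword complexes}\label{s:demazure}

The Demazure product $*$ is the associative product on $W$, with identity $e$, such that $s*x=\max(x,sx)$ for each simple reflection $s$. Put $\delta(\bw)=w_1*\dots*w_k$. We regard a word $(i_1,\dots,i_d)$ as the tuple $(s_{i_1},\dots,s_{i_d})$. Its subwords are then exactly the tuples below it in $W^d$. We use three standard facts; see \cite[Section 2.2]{BB} and \cite[Section 3]{KM}.
\begin{enumerate}[(D1)]
\item The map $\delta:W^k\to W$ preserves order.
\item For simple $s$, the maps $x\mapsto\min(x,sx)$ and $x\mapsto\max(x,sx)$ preserve Bruhat order.
\item A word $Q$ contains a reduced word for $w$ if and only if $w\le\delta(Q)$.
\end{enumerate}
It follows that $P(\bw,w)$ is nonempty exactly when $w\le\delta(\bw)$. One direction is (D1). For the other, apply (D3) to a concatenation of reduced words for $w_1,\dots,w_k$.

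The faces of the subword complex $\Delta(Q,w)$ of Knutson and Miller are the complements of the subwords containing a reduced word for $w$. This complex is a ball or a sphere, and its interior faces are the complements of the subwords with Demazure product $w$ \cite[Theorem 3.7]{KM}. The dual blocks of the interior faces are therefore the complexes $|P(Q,w)_{\le R}|$. In the spherical case the empty face counts as interior, and its block is the cone over the sphere. Hence the interior dual block complex of \cite{DHM} is $\nabla(Q,w)=|P(Q,w)|$, with open cells $\nabla_R$.

\subsection{Flag varieties}\label{s:flags}

The group $U$ and the maps $x_i$ depend only on the generalized Cartan matrix. We may therefore take $G$ to be the split simply connected minimal Kac--Moody group, with linearly independent simple roots $\alpha_i$. Let $T$ be the maximal torus, let $B^+=TU$ and $B^-=TU^-$ be the opposite Borel subgroups, and let $\dot w$ represent $w\in W$. All varieties are defined over $\R$ and are identified with their real points, in the Euclidean topology. A general reference is \cite[Chapter VII]{Ku}.

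In $\B=G/B^-$ consider
$$
C_w=B^-\dot wB^-/B^-,\qquad C^v=U\dot vB^-/B^-,\qquad O_v=\dot vUB^-/B^- .
$$
The sets $C_w$ partition $\B$, and so do the sets $C^v$. The open set $O_v$ contains $C_v$ and $C^v$, and these two meet only in $o_v=\dot vB^-$. The Schubert variety $\B_w=\bigsqcup_{x\le w}C_x$ is a $B^-$-stable projective variety. Every argument below takes place in a finite product of Schubert varieties, so semialgebraic notions apply even when $W$ is infinite.

Embed $\B$ in $\mathbb P(V)$, where $V$ is an irreducible integrable module with regular lowest weight $\lambda$ and lowest weight vector $\eta$. Each $\B_w$ lies in the projectivization of a finite-dimensional $T$-stable subspace. The set $O_v$ is the intersection of $\B$ with the affine chart where the coordinate of weight $v\lambda$ is nonzero. The origin of that chart is $o_v$, and $o_x\notin O_v$ for $x\neq v$.

Fix a cocharacter $\gamma$ of $T$ that has the same positive pairing with every $\alpha_i$, and put $\gamma_v(r)=\dot v\gamma(r)\dot v^{-1}$. Every weight of $V$ has the form $v(\lambda+\sum n_i\alpha_i)$ with all $n_i\ge0$, and $v\lambda$ has multiplicity one. Thus $\gamma_v(r)$ scales each weight coordinate of the chart containing $O_v$ by a positive integer power of $r$.

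\subsection{Total positivity}

For a reduced word $Q$ of $w$, the set $U(w)=f_Q(\R_{>0}^{\ell(w)})$ is independent of $Q$. These sets partition $U_{\ge0}$ and satisfy $U(v)U(w)=U(v*w)$ \cite{Lu1,Lu2}. We identify $U$ with $C^e=O_e$ by $p\mapsto pB^-$, and give subsets of $U$ the resulting topology and semialgebraic structure. In finite type these are the usual ones. The closure $\ol{U(w)}$ is always taken in $U$.

Let $m:\B^k\to\B$ be the last coordinate, and set
$$
Z_\bw=\iota(B^-\dot w_1B^-\times\dots\times B^-\dot w_kB^-),\qquad
Z_{v,\bw}=Z_\bw\cap m^{-1}(C^v).
$$
The sets $Z_\bw$ partition $\B^k$. Each is stable under the diagonal action of $B^-$ and lies in $(\B_{\delta(\bw)})^k$. The set $Z_{v,\bw}$ is empty unless $v\le\delta(\bw)$. Define $Z^+_{v,\bw}$ to be the intersection of $Z_{v,\bw}$ with the closure of $\iota(U^k_{\ge0})$, and let $X_{v,\bw}$ be the closure of $Z^+_{v,\bw}$ in $\B^k$. When $k=1$ we write $Z_{v,w}$, $Z^+_{v,w}$ and $X_{v,w}$.

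The next two theorems are stated in their sources for $G/B^+$ and $U^-_{\ge0}$. We have applied the involution of $G$ that exchanges the positive and negative Chevalley generators. For $k=1$ and finite $W$, the first theorem is due to Rietsch \cite{Ri1,Ri2} and Marsh--Rietsch \cite{MR}.

\begin{thm}[{\cite[Theorem 3.4]{BH2}}]\label{t:cells}
Let $v\le\delta(\bw)$ and $n=|\bw|-\ell(v)$.
\begin{enumerate}[(a)]
\item $Z^+_{v,\bw}$ is a connected component of $Z_{v,\bw}$.
\item $X_{v,\bw}$ is the union of the sets $Z^+_{v',\bx}$ with $\bx\le\bw$ and $v\le v'\le\delta(\bx)$.
\item There is a homeomorphism $\psi:\R^n_{>0}\to Z^+_{v,\bw}$ of the form $\psi(t)=\iota(g_1,\dots,g_k)$. Here $g_j$ is obtained from a reduced word for $w_j$ by replacing each letter $i$ either by a fixed representative $\dot s_i$ or by a factor $x_i(t_l)$. Each of $t_1,\dots,t_n$ is used exactly once.
\end{enumerate}
\end{thm}

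The formula in (c) shows that $\psi$ is semialgebraic. Hence $Z^+_{v,\bw}\cong\R^n$, and $X_{v,\bw}$ is compact and semialgebraic. If $v=e$, no factor $\dot s_i$ occurs, so
\begin{equation}\label{e:bigcell}
Z^+_{e,\bw}=\iota(U(\bw))\qquad\text{and}\qquad
m(Z^+_{e,\bw})=U(\delta(\bw))=Z^+_{e,\delta(\bw)}.
\end{equation}

For $u\le v\le\delta(\bw)$, we will need the two unions of cells
\begin{align*}
A_{u,v}&=X_{u,v}\cap C_v=\bigsqcup_{u\le u'\le v}Z^+_{u',v},\\
S_{v,\bw}&=X_{v,\bw}\cap m^{-1}(C^v)=\bigsqcup_{\bx\le\bw,\ v\le\delta(\bx)}Z^+_{v,\bx}.
\end{align*}
By (b), these are open in $X_{u,v}$ and $X_{v,\bw}$ respectively, so they are locally compact. Likewise $Z^+_{v,\bw}$ is open in $X_{v,\bw}$. Note that $S_{e,w}=\ol{U(w)}=\bigsqcup_{x\le w}U(x)$.

We next recall the product structure on $O_v$. Let $N_v=U^-\cap\dot vU\dot v^{-1}$, a unipotent group of dimension $\ell(v)$. Each $\xi\in O_v$ equals $g\,o_v$ for a unique $g\in\dot vU\dot v^{-1}$. There are unique factorizations $g=ab=b'a'$ with $a,a'\in N_v$ and $b,b'\in U\cap\dot vU\dot v^{-1}$. They define morphisms
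$$
a_v(\xi)=a\in N_v,\qquad \pi^v(\xi)=b\,o_v\in C^v,\qquad \pi_v(\xi)=a'o_v\in C_v .
$$
By construction,
\begin{equation}\label{e:chart}
\pi^v(\xi)=a_v(\xi)^{-1}\xi,\qquad \pi_v(\xi)\in U\xi,\qquad
a_v|_{C^v}=1,\qquad \pi_v|_{C_v}=\mathrm{id}.
\end{equation}
Part (a) of the next theorem goes back to \cite{KL,KWY}.

\begin{thm}[{\cite[Section 3.3 and Theorem A, with $J=\varnothing$]{BH1}}]\label{t:chart}
Let $v\in W$.
\begin{enumerate}[(a)]
\item The map $(\pi_v,\pi^v):O_v\to C_v\times C^v$ is an isomorphism defined over $\R$.
\item If $u\le v\le w$, then $Z^+_{u,w}\subseteq O_v$, and $(\pi_v,\pi^v)$ maps $Z^+_{u,w}$ onto $Z^+_{u,v}\times Z^+_{v,w}$.
\end{enumerate}
\end{thm}

Finally, we check that passing to flags does not change the domains of our maps.

\begin{lemma}\label{l:domain}
There is a regular function $\chi$ on $U$ with $\chi(f_Q(t))=\sum_jt_j$ for every word $Q$. The maps
$$
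x_i:\R_{\ge0}\to\ol{U(s_i)}\qquad\text{and}\qquad
\iota:\ol{U(w_1)}\times\dots\times\ol{U(w_k)}\to S_{e,\bw}
$$
are semialgebraic homeomorphisms, and $\mu_\bw=m\circ\iota$.
\end{lemma}

\begin{proof}
Write $x_i(t)=\exp(te_i)$. Since $\lambda$ is regular, $e_i\eta$ is nonzero and spans the weight space $\lambda+\alpha_i$. Take the linear functional on $V$ that is $1$ on each $e_i\eta$ and vanishes on all other weight spaces. Let $\chi(p)$ be its value on $p\eta$. Expanding $f_Q(t)\eta$ gives the stated formula. Consequently each $f_Q$ is proper, and $\chi$ inverts $x_i$.

The displayed map $\iota$ is a bijection by \eqref{e:bigcell}, and clearly $\mu_\bw=m\circ\iota$. Choose a reduced word $Q_j$ for each $w_j$. Let $Q$ be their concatenation and put $h=f_{Q_1}\times\dots\times f_{Q_k}$. Then $h$ and $\iota\circ h$ are continuous semialgebraic maps from $\R_{\ge0}^{|\bw|}$ onto $\prod_j\ol{U(w_j)}$ and $S_{e,\bw}$. The first is proper because each $f_{Q_j}$ is. The second is proper because $m\circ\iota\circ h=f_Q$. So both are quotient maps, and $\iota$ is a homeomorphism. Its graph is the image of $(h,\iota\circ h)$, which is semialgebraic.
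\end{proof}

\section{Combinatorics of the fibers}\label{s:comb}

We begin with the posets that will turn out to be the face posets of the fibers. The proof below extends to tuples the recursion on the first letter used for subword complexes in \cite{KM}. It pairs $x$ with $sx$, a familiar matching of Bruhat intervals; compare \cite[Section 5.6]{BB}.

\begin{prop}\label{p:collapse}
If $w\le\delta(\bw)$, then $P(\bw,w)$ is collapsible.
\end{prop}

\begin{proof}
Write $P=P(\bw,w)$ and induct on $|\bw|$. If $|\bw|=0$, then $P$ has one element. Otherwise, after discarding initial entries equal to $e$, choose a simple reflection $s$ with $sw_1<w_1$.

For a tuple $\bx$ with first entry $x$, let $\bx^-$ and $\bx^+$ be obtained by replacing $x$ with $\min(x,sx)$ and $\max(x,sx)$ respectively. Both operations preserve order, by (D2). In particular $\bx\le\bw$ implies $\bx^-\le\bw^-$ and $\bx^+\le\bw^+=\bw$. Moreover $|\bw^-|=|\bw|-1$, and
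\begin{equation}\label{e:plus}
\delta(\bx^+)=s*\delta(\bx)=s*\delta(\bx^-).
\end{equation}
By \eqref{e:plus}, $s$ is a left descent of $\delta(\bx^+)$. Therefore
\begin{equation}\label{e:minus}
s\delta(\bx)>\delta(\bx)\quad\text{implies}\quad\bx=\bx^-.
\end{equation}

If $sw>w$, then \eqref{e:minus} gives $P=P(\bw^-,w)$. This poset is nonempty, so induction applies.

Suppose instead that $sw<w$. For $\bx\in P$, equation \eqref{e:plus} shows that $\bx^+\in P$ and $\delta(\bx^-)\in\{w,sw\}$. Let $P_1$ be the set of $\bx\in P$ with $\delta(\bx^-)=w$, and let $P_0=P\minus P_1$. Then $P_1$ is the disjoint union of the pairs $\{\by,\by^+\}$ with $\by=\by^-\in P$.

Delete these pairs in order of weakly decreasing $|\by|$. Each deletion is an elementary collapse. Indeed, suppose $\bz\in P$ and $\bz>\by$. Then $\bz\ge\bz^-\ge\by$, so $\bz\in P_1$ by (D1). Either $\bz^-=\by$, in which case $\bz=\by^+$, or $|\bz^-|>|\by|$, in which case $\bz$ has already been deleted.

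What remains is $P_0$. Every $\bx\in P_0$ equals $\bx^+$, and every $\by\in P(\bw^-,sw)$ equals $\by^-$ by \eqref{e:minus}. Hence $\bx\mapsto\bx^-$ and $\by\mapsto\by^+$ are inverse isomorphisms between $P_0$ and $P(\bw^-,sw)$. Applying (D2) to $w\le s*\delta(\bw^-)$ gives $sw\le\delta(\bw^-)$. So $P_0$ is collapsible by induction.
\end{proof}

\section{Regular CW structure of each fiber}\label{s:CW}

The proof has four steps. Proposition~\ref{p:ball} recognizes a ball from two properties: it is a compact manifold in the semialgebraic sense, and its interior is semialgebraically a Euclidean space. The second property holds for our closed cells by Theorem~\ref{t:cells}(c), so the work lies in the first. Proposition~\ref{p:product} covers each closed cell by open sets that are products. Proposition~\ref{p:one} and Theorem~\ref{t:manifold} use these products to prove the manifold property, first for one factor and then for any number. Finally, the same product decomposition trivializes $\mu_\bw$ over each Bruhat cell.

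\subsection{Topological background}

Every compact semialgebraic set has a semialgebraic triangulation compatible with any finite family of semialgebraic subsets \cite[Theorem 9.2.1]{BCR}. All triangulations below are of this kind. Their uniqueness is the semialgebraic Hauptvermutung.

\begin{thm}[Shiota--Yokoi \cite{SY}]\label{t:SY}
Two compact polyhedra that are semialgebraically homeomorphic are PL homeomorphic.
\end{thm}

We also use the following classical facts \cite[Chapters 1--3]{RS}, which hold in all dimensions. The empty set counts as the sphere of dimension $-1$.
\begin{enumerate}[(P1)]
\item The link of a point in a polyhedron is a PL invariant. The link of a point in a product is the join of the links in the factors.
\item A join of two PL spheres is a PL sphere. A join of a PL ball with a PL ball or sphere is a PL ball.
\item In a simplicial complex that is a PL ball or sphere, the link of each simplex is a PL ball or sphere.
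\item The boundary of a compact PL manifold has a PL collar.
\item (Newman's theorem.) The closure of the complement of a PL $n$-ball in a PL $n$-sphere is a PL $n$-ball.
\end{enumerate}

Let $z$ be a point of a locally compact semialgebraic set $X$. Triangulate a compact semialgebraic neighborhood $N$ of $z$ so that $z$ is a vertex, and let $\lk(z,X)$ be the link of that vertex.

\begin{lemma}\label{l:link}
The PL type of $\lk(z,X)$ is independent of these choices.
\end{lemma}

\begin{proof}
We may assume that $z$ is not isolated. Given two neighborhoods, triangulate their union compatibly with both of them and with $z$. The two resulting subcomplexes contain the star of $z$, so they give the same link. It is therefore enough to compare two triangulations $K$ and $K'$ of a single neighborhood $N$.

Attach to each a simplex of one fixed dimension larger than $\dim N$, by identifying a vertex of the simplex with $z$. Theorem~\ref{t:SY} gives a PL homeomorphism between the resulting polyhedra. It preserves the attached simplex, which is the set of points of largest local dimension. So it also preserves the closure of the complement of that simplex, and the point $z$ where the two meet. Thus $(|K|,z)$ and $(|K'|,z)$ are PL homeomorphic, and (P1) applies.
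\end{proof}

\begin{defn}
A locally compact semialgebraic set $X$ is a \emph{tame $n$-manifold} if every $\lk(z,X)$ is a PL sphere or PL ball of dimension $n-1$. Its \emph{interior} $\interior X$ is the set of points whose link is a sphere.
\end{defn}

By Lemma~\ref{l:link}, these notions are local and invariant under semialgebraic homeomorphism. A compact polyhedron is a tame manifold exactly when it is a PL manifold, possibly with boundary. Part (b) of the next lemma fails for topological manifolds, and is one reason for working semialgebraically.

\begin{lemma}\label{l:cancel}
Let $X$ and $Y$ be locally compact semialgebraic sets.
\begin{enumerate}[(a)]
\item If $X$ and $Y$ are tame manifolds, then so is $X\times Y$, and its interior is $\interior X\times\interior Y$.
\item If $\R^r\times Y$ is a tame $n$-manifold, then $Y$ is a tame $(n-r)$-manifold.
\end{enumerate}
\end{lemma}

\begin{proof}
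Part (a) follows from (P1) and (P2). For (b), assume $r\ge1$. The link of $(0,y)$ is the join of a triangulated $(r-1)$-sphere with $\lk(y,Y)$. In this join, the link of a maximal simplex of the sphere is $\lk(y,Y)$. Now use (P3).
\end{proof}

The following is a special case of the uniqueness of PL compactifications \cite[Theorem 1]{Sh}. We include the short derivation from Theorem~\ref{t:SY}.

\begin{prop}\label{p:ball}
If $X$ is a compact tame $n$-manifold and $\interior X\cong\R^n$, then $(X,\interior X)\cong(D^n,\interior D^n)$.
\end{prop}

\begin{proof}
If $n=0$, every point is interior and the claim is clear. Let $n\ge1$. After triangulating, $X$ is a compact PL manifold with nonempty boundary. Form the polyhedron $\widehat X$ by attaching a cone with apex $c$ along $\partial X$.

The set $\widehat X\minus\{c\}$ is semialgebraically homeomorphic to $X$ with $\partial X\times[0,1)$ attached along $\partial X\times\{0\}$. By (P4), it follows that
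$$
\widehat X\minus\{c\}\cong\interior X\cong\R^n\cong\partial D^{n+1}\minus\{\text{point}\}.
$$
This homeomorphism extends to the one-point compactifications. The extension adds a single point to the graph, so it is semialgebraic. By Theorem~\ref{t:SY}, $\widehat X$ is a PL $n$-sphere. The attached cone is the star of the vertex $c$, so it is a PL $n$-ball. The closure of its complement is $X$, which is a PL ball by (P5).
\end{proof}

The next lemma will handle the points fixed by the torus.

\begin{lemma}\label{l:cone}
Let $\R_{>0}$ act on $\R^N$ by $r\cdot z=(r^{a_1}z_1,\dots,r^{a_N}z_N)$, where the $a_j$ are positive integers. Let $Y\subseteq\R^N$ be a closed invariant semialgebraic set containing $0$, such that $Y\minus\{0\}$ is a tame $n$-manifold with $n\ge1$. Suppose there are integers $b_1,\dots,b_n$ and a semialgebraic homeomorphism $\psi:\R^n_{>0}\to\interior(Y\minus\{0\})$ with
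$$
r\cdot\psi(t_1,\dots,t_n)=\psi(r^{b_1}t_1,\dots,r^{b_n}t_n).
$$
Then $\lk(0,Y)$ is a PL ball of dimension $n-1$.
\end{lemma}

\begin{proof}
Let $L=Y\cap\partial D^N$. For $z\ne0$, the norm of $r\cdot z$ increases strictly from $0$ to $\infty$ with $r$. So the action gives $\R_{>0}\times L\cong Y\minus\{0\}$, and it identifies $Y\cap D^N$ semialgebraically with the cone on $L$. Thus a triangulation of $L$ represents $\lk(0,Y)$. By Lemma~\ref{l:cancel}, $L$ is a compact tame $(n-1)$-manifold with interior $L\cap\psi(\R^n_{>0})$.

The action is free away from $0$, so some $b_j$ is nonzero. Each orbit in $\psi(\R^n_{>0})$ then meets $H=\psi(\{t_j=1\})$ exactly once, and also meets $\interior L$ exactly once. Moving along orbits gives inverse bijections between these two sets. One is the restriction to $H$ of the projection $Y\minus\{0\}\to L$. The other is $\psi(t)\mapsto t_j^{-1/b_j}\cdot\psi(t)$. Both are continuous and semialgebraic, so $\interior L\cong H\cong\R^{n-1}$. Proposition~\ref{p:ball} completes the proof.
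\end{proof}

\subsection{A product decomposition}

For $v\in W$, use the diagonal action of $N_v$ on $\B^k$ to define
$$
\Phi_v:m^{-1}(O_v)\to C_v\times m^{-1}(C^v),\qquad
\Phi_v(z)=\bigl(\pi_v(m(z)),\ a_v(m(z))^{-1}z\bigr).
$$
By \eqref{e:chart}, the last flag of the second component is $\pi^v(m(z))$. So by Theorem~\ref{t:chart}(a), $\Phi_v$ has the inverse
$$
(\zeta,z')\mapsto a_v(\xi)z',\qquad\text{where }\xi=(\pi_v,\pi^v)^{-1}(\zeta,m(z')).
$$
Schubert varieties are $N_v$-stable. Hence for each $y\ge v$, the map $\Phi_v$ restricts to an isomorphism of finite-dimensional varieties from $\B_y^k\cap m^{-1}(O_v)$ to $C_v\times(\B_y^k\cap m^{-1}(C^v))$. In particular it is a semialgebraic homeomorphism there.

The element $a_v(m(z))^{-1}$ need not be totally nonnegative. Nevertheless $\Phi_v$ respects positivity. We prove this by adapting to sequences of flags the argument with connected components in \cite[Section 3.4]{BH1}.

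\begin{prop}\label{p:product}
Let $u\le v\le\delta(\bw)$.
\begin{enumerate}[(a)]
\item $Z^+_{e,\bw}\subseteq m^{-1}(O_v)$, and $\Phi_v(Z^+_{e,\bw})=Z^+_{e,v}\times Z^+_{v,\bw}$.
\item $\Phi_v$ restricts to
$$
X_{u,\bw}\cap m^{-1}(O_v)\cong A_{u,v}\times S_{v,\bw}.
$$
The preimage of a cell $Z^+_{u',v}\times Z^+_{v,\bx}$ of the right side is $Z^+_{u',\bx}\cap m^{-1}(O_v)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi_v(z)=(\zeta,z')$. Then $\zeta$ is in the $U$-orbit of $m(z)$ by \eqref{e:chart}, and $z'$ is in the $B^-$-orbit of $z$. So for all $u'$ and $\bx$,
\begin{equation}\label{e:strata}
\Phi_v\bigl(Z_{u',\bx}\cap m^{-1}(O_v)\bigr)=Z_{u',v}\times Z_{v,\bx}.
\end{equation}

By \eqref{e:bigcell} and Theorem~\ref{t:chart}(b), the set $m(Z^+_{e,\bw})=Z^+_{e,\delta(\bw)}$ lies in $O_v$, and its image under $\pi_v$ is $Z^+_{e,v}$. By Theorem~\ref{t:cells}(a), $Z^+_{e,\bw}$ is therefore a connected component of $Z_{e,\bw}\cap m^{-1}(O_v)$. A component of a product is a product of components, so \eqref{e:strata} gives
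$$
\Phi_v(Z^+_{e,\bw})=Z^+_{e,v}\times E
$$
for some component $E$ of $Z_{v,\bw}$.

Choose $z\in Z^+_{v,\bw}$. It lies in $m^{-1}(O_v)$, and it is a limit of points of $Z^+_{e,\bw}$ by Theorem~\ref{t:cells}(b). Since $a_v=1$ on $C^v$, the second component of $\Phi_v(z)$ is $z$ itself. Hence $z$ lies in the closure of $E$. As $E$ is closed in $Z_{v,\bw}$, we get $z\in E$. The components $E$ and $Z^+_{v,\bw}$ meet, so they are equal. This proves (a).

Now take closures in (a), within $m^{-1}(O_v)$ on the left and within $C_v\times m^{-1}(C^v)$ on the right. This gives
$$
\Phi_v\bigl(X_{e,\bw}\cap m^{-1}(O_v)\bigr)=A_{e,v}\times S_{v,\bw}.
$$
The statement about cells follows from \eqref{e:strata}. Restricting to the cells with $u'\ge u$ proves (b).
\end{proof}

\subsection{Regularity of twisted products}\label{s:regularity}

We first treat a single flag variety.

\begin{prop}\label{p:one}
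For $u\le w$, the set $X_{u,w}$ is a tame manifold of dimension $n=\ell(w)-\ell(u)$ with interior $Z^+_{u,w}$.
\end{prop}

\begin{proof}
Induct on $n$. If $n=0$, the set is a point. Let $n\ge1$. The cell $Z^+_{u,w}\cong\R^n$ is open in $X_{u,w}$, so the links of its points are PL $(n-1)$-spheres. We must show that all other links are PL $(n-1)$-balls.

First let $z\in Z^+_{u',w'}\subseteq X_{u,w}$, where $(u',w')$ is none of $(u,w)$, $(u,u)$, $(w,w)$. Then some $v\in\{u',w'\}$ satisfies $u<v<w$, and $z\in C^{u'}\cap C_{w'}\subseteq O_v$. By Proposition~\ref{p:product}(b) with $k=1$, the neighborhood $X_{u,w}\cap O_v$ of $z$ is semialgebraically homeomorphic to $A_{u,v}\times S_{v,w}$. The factors are open in $X_{u,v}$ and $X_{v,w}$. By induction they are tame manifolds with interiors $Z^+_{u,v}$ and $Z^+_{v,w}$. The image of $z$ is not in the product of these interiors, since $z\notin Z^+_{u,w}$. By Lemma~\ref{l:cancel}(a), the link of $z$ is a PL $(n-1)$-ball.

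Only the points $o_u$ and $o_w$ remain. Let $v\in\{u,w\}$ and $Y=X_{u,w}\cap O_v$. This is a closed subset of the affine chart of Section~\ref{s:flags}. It contains the origin $o_v$ but not the other of the two points. By Theorem~\ref{t:chart}(b) it contains $Z^+_{u,w}$, which is dense in it. By the previous paragraph, $Y\minus\{o_v\}$ is a tame $n$-manifold with interior $Z^+_{u,w}$.

Let $\R_{>0}$ act through $\gamma_v$, and let $\psi$ be the parametrization of $Z^+_{u,w}$ from Theorem~\ref{t:cells}(c). For $h\in T$ we have
$$
hx_i(t)=x_i(\alpha_i(h)t)\,h\qquad\text{and}\qquad
h\dot s_i=\dot s_i\,(\dot s_i^{-1}h\dot s_i),
$$
with $\dot s_i^{-1}h\dot s_i\in T$. Moving $\gamma_v(r)$ to the right through the product defining $\psi(t)$, and absorbing it in $B^-$, therefore multiplies each $t_l$ by a fixed integer power of $r$. In particular $Z^+_{u,w}$ is invariant, and hence so is $Y$. All hypotheses of Lemma~\ref{l:cone} now hold, so the link of $o_v$ is a PL $(n-1)$-ball.
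\end{proof}

The general case needs no further analysis of links, because Euclidean factors can be cancelled.

\begin{thm}\label{t:manifold}
For every $\bw\in W^k$ and $u\le\delta(\bw)$, the set $X_{u,\bw}$ is a tame manifold of dimension $|\bw|-\ell(u)$ with interior $Z^+_{u,\bw}$.
\end{thm}

\begin{proof}
Each $\ol{U(w_j)}=S_{e,w_j}$ is open in $X_{e,w_j}$. By Proposition~\ref{p:one} it is a tame manifold with interior $U(w_j)$. By Lemmas~\ref{l:domain} and~\ref{l:cancel}(a), $S_{e,\bw}$ is then a tame manifold of dimension $|\bw|$ with interior $Z^+_{e,\bw}$.

Let $u\le v\le\delta(\bw)$. Proposition~\ref{p:product}, applied to $e\le v$, gives
$$
S_{e,\bw}\cap m^{-1}(O_v)\cong Z^+_{e,v}\times S_{v,\bw}\cong\R^{\ell(v)}\times S_{v,\bw},
$$
with $Z^+_{e,\bw}$ corresponding to $\R^{\ell(v)}\times Z^+_{v,\bw}$. The left side is open in $S_{e,\bw}$. By Lemma~\ref{l:cancel}, $S_{v,\bw}$ is a tame manifold of dimension $|\bw|-\ell(v)$ with interior $Z^+_{v,\bw}$.

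By Proposition~\ref{p:one}, $A_{u,v}$ is a tame manifold of dimension $\ell(v)-\ell(u)$ with interior $Z^+_{u,v}$. Proposition~\ref{p:product}(b) and Lemma~\ref{l:cancel}(a) now show that $X_{u,\bw}\cap m^{-1}(O_v)$ is a tame manifold of dimension $|\bw|-\ell(u)$, with interior $Z^+_{u,\bw}\cap m^{-1}(O_v)$. As $v$ varies these open sets cover $X_{u,\bw}$, because each cell $Z^+_{v,\bx}$ lies in $m^{-1}(O_v)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem~\ref{t:manifold}, $X_{v,\bw}$ is a compact tame manifold with interior $Z^+_{v,\bw}$. By Theorem~\ref{t:cells}(c), this interior is semialgebraically homeomorphic to a Euclidean space. Proposition~\ref{p:ball} gives the required homeomorphism. The same holds for every cell of $X_{v,\bw}$, so Theorem~\ref{t:cells}(b) shows that $X_{v,\bw}$ is a semialgebraic regular CW complex.
\end{proof}

\subsection{Trivializing the fibers}\label{s:conclusion}

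We now return to the multiplication maps.

\begin{proof}[Proof of Theorem B]
Write $P=P(\bw,w)$ and put
$$
K=\bigsqcup_{\bx\in P}Z^+_{w,\bx}.
$$
Let $\bx\in P$. By Theorem~\ref{t:cells}(b), the closure of $Z^+_{w,\bx}$ consists of the cells $Z^+_{v,\by}$ with $\by\le\bx$ and $w\le v\le\delta(\by)$. Since $\delta(\by)\le\delta(\bx)=w$, these are exactly the cells $Z^+_{w,\by}$ with $\by\le\bx$ in $P$. By Theorem C, $K$ is therefore a semialgebraic regular CW complex with face poset $P$. The cell indexed by $\bx$ has dimension $|\bx|-\ell(w)$. The complex is collapsible by Proposition~\ref{p:collapse}. If $w=\delta(\bw)$, it is the closure of the single cell indexed by $\bw$.

Since $\mu_\bw(U(\bx))=U(\delta(\bx))$ for every $\bx\le\bw$, we have
$$
\mu_\bw^{-1}(U(w))=\bigsqcup_{\bx\in P}U(\bx).
$$
For each $\bx\in P$, equation \eqref{e:bigcell} and Proposition~\ref{p:product}(a), applied to $w\le\delta(\bx)$, give
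$$
\Phi_w(\iota(U(\bx)))=U(w)\times Z^+_{w,\bx}.
$$
Using Lemma~\ref{l:domain}, we conclude that
$$
\Phi_w\circ\iota:\mu_\bw^{-1}(U(w))\to U(w)\times K
$$
is a semialgebraic homeomorphism. Its first component is $\pi_w\circ\mu_\bw$. This equals $\mu_\bw$ by \eqref{e:chart}, because $U(w)\subseteq C_w$. So each fiber over $U(w)$ is identified with $K$, cell by cell. Finally, Lemma~\ref{l:order} gives $\nabla(\bw,w)\cong K$, with $\nabla_\bx$ corresponding to $Z^+_{w,\bx}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\bw=(s_{i_1},\dots,s_{i_d})$. By Lemma~\ref{l:domain}, the map $x_{i_1}\times\dots\times x_{i_d}$ is a semialgebraic homeomorphism from $\R^d_{\ge0}$ to the domain of $\mu_\bw$. It turns $\mu_\bw$ into $f_Q$, and turns the sets $U(\bx)$ into the open faces $\R^R_{>0}$. Now apply Theorem B and the description of $\nabla(Q,w)$ in Section~\ref{s:demazure}.
\end{proof}

No sphericity of posets was used above, so we obtain it as a consequence. For words, the next statement recovers the theorem of \cite{KM} that $\Delta(Q,\delta(Q))$ is a sphere.

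\begin{cor}
For every $\bw\in W^k$, the order complex of the poset $\{\bx<\bw\mid\delta(\bx)=\delta(\bw)\}$ is a PL sphere of dimension $|\bw|-\ell(\delta(\bw))-1$.
\end{cor}

\begin{proof}
By Lemma~\ref{l:order}, it is semialgebraically homeomorphic to the boundary of the ball $X_{\delta(\bw),\bw}$. Apply Theorem~\ref{t:SY}.
\end{proof}

\section{A semialgebraic form of the Fomin--Shapiro Conjecture}\label{s:FS}

It is shown in \cite[Section 5]{DHM} that contractibility of the fibers of $f_Q$ implies the Fomin--Shapiro Conjecture, by approximating cell-like maps with homeomorphisms. Theorem A supplies that hypothesis. The results of Section~\ref{s:CW} also give a direct proof with a stronger conclusion than those of \cite{He,GKL,BH1}.

For $w\ne e$, the link of the identity in $\ol{U(w)}$ is
$$
Y_w=\{p\in\ol{U(w)}\mid\chi(p)=1\}.
$$
By Lemma~\ref{l:domain}, this is the image of the simplex $\{t\in\R^{\ell(w)}_{\ge0}\mid\sum_jt_j=1\}$ under $f_Q$, for any reduced word $Q$ of $w$. Put $Y_w^o=Y_w\cap U(w)$.

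\begin{thm}\label{t:FS}
For every $w\ne e$, we have $(Y_w,Y_w^o)\cong(D^{\ell(w)-1},\interior D^{\ell(w)-1})$. The cells $Y_x^o$ with $e<x\le w$ make $Y_w$ a semialgebraic regular CW complex, and $Y_w$ is semialgebraically homeomorphic to the order complex of the Bruhat interval $(e,w]$.
\end{thm}

\begin{proof}
Let $c>0$ be the common pairing of $\gamma$ with the simple roots. Conjugation by $\gamma(r)$ sends $f_Q(t)$ to $f_Q(r^ct)$. So it preserves each cell $U(x)$ and multiplies $\chi$ by $r^c$. Since $\chi>0$ on $U_{\ge0}\minus\{1\}$, we obtain
$$
\ol{U(w)}\minus\{1\}\cong\R_{>0}\times Y_w .
$$
By Proposition~\ref{p:one}, the left side is a tame manifold with interior $U(w)$. By Lemma~\ref{l:cancel}, $Y_w$ is a compact tame manifold with interior $Y_w^o$. By Theorem~\ref{t:cells}(c), $f_Q$ identifies $Y_w^o$ semialgebraically with an open simplex of dimension $\ell(w)-1$, for a reduced word $Q$ of $w$. Proposition~\ref{p:ball} gives the first assertion. The others follow from the decomposition $Y_w=\bigsqcup_{e<x\le w}Y_x^o$ and Lemma~\ref{l:order}.
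\end{proof}

\end{document}
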